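\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wh}{\widehat}

\title{Profinite completions do not determine cyclic JSJ decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that splitting over $\Z$ is not a profinite property of finitely presented residually finite groups, even up to finite index. Moreover, any finitely many finite connected graphs are the graphs of the cyclic JSJ decompositions of finitely presented, torsion-free, one-ended, residually finite groups with the same profinite completion.
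\end{abstract}

\tableofcontents

\section{Introduction}

Bass--Serre theory \cite{Serre} identifies the decompositions of a group into amalgamated free products and HNN-extensions with its actions on trees. Splittings over finite subgroups were understood first, through the work of Stallings and Dunwoody. The next case, that of infinite cyclic edge groups, is governed by the JSJ decomposition. This notion came from $3$-manifold topology. It was constructed for hyperbolic groups by Sela \cite{Sela} and Bowditch \cite{Bow} and for finitely presented groups by Rips and Sela \cite{RS}; a general account is given by Guirardel and Levitt \cite{GL}. Papasoglu \cite{Pap} proved that it can be read from the large scale geometry. In particular, apart from groups commensurable with surface groups, splitting over a two-ended subgroup is a quasi-isometry invariant of one-ended finitely presented groups.

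\smallskip
One may ask in the same way which splittings can be read from the finite quotients of a residually finite group $G$, that is, from its profinite completion $\wh G$. Wilton and Zalesskii \cite{WZ} proved that the completion determines the Kneser--Milnor and JSJ decompositions of closed orientable $3$-manifolds; see also Wilkes \cite{Wil}. Whether being a free product is a profinite property is asked in \cite[Question 3]{GJ}. Jaikin-Zapirain, Souza and Zalesskii \cite{JSZ} answer this positively for subgroup separable fundamental groups of graphs of virtually free groups with virtually cyclic edge groups. On the negative side, Cheetham-West, Lubotzky, Reid and Spitler \cite{CLRS} showed that being an amalgamated free product is not a profinite property. Their edge groups are arithmetic lattices, which are far from cyclic. To our knowledge the cyclic case has remained open.

\begin{question}\label{question} Let $G$ and $H$ be finitely presented residually finite groups with $\wh G\cong\wh H$. If $G$ splits over $\Z$, does $H$ split over $\Z$? Do the cyclic JSJ decompositions of $G$ and $H$ have the same underlying graph?
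\end{question}

The purpose of this paper is to answer both parts in the negative.

\begin{theorem}\label{mainint} There exist finitely presented, torsion-free, one-ended, residually finite groups $G_1,G_2,\ldots$ with isomorphic profinite completions such that for every $k$
\begin{enumerate}[(1)]
\item $G_k$ is a non-trivial free product with amalgamation over $\Z^k$;
\item if a finite index subgroup of $G_k$ splits over a subgroup $D$, then $D$ contains $\Z^k$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corint} There exist finitely presented residually finite groups $G$, $H$ with $\wh G\cong\wh H$ such that $G$ splits over $\Z$ and no finite index subgroup of $H$ splits over a virtually cyclic subgroup.
\end{corollary}

The answer does not change if the splitting is required to be efficient (see Subsection \ref{graphs}) and the isomorphism of completions is required to come from an inclusion.

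\begin{theorem}\label{pairint} In Theorem \ref{mainint} the splitting of $G_1$ over $\Z$ can be chosen efficient, and $G_1$ can be chosen to be a subgroup of $G_2$ whose inclusion induces an isomorphism $\wh G_1\longrightarrow\wh G_2$.
\end{theorem}

Thus $G_1<G_2$ is a Grothendieck pair. The first finitely presented such pairs are due to Bridson and Grunewald \cite{BG}; ours do not use small cancellation theory.

For the second part of Question \ref{question} we show that there is no relation at all between the two graphs.

\begin{theorem}\label{jsjint} Let $\Gamma_1,\ldots,\Gamma_n$ be finite connected graphs. There exist finitely presented, torsion-free, one-ended, residually finite groups $H_1,\ldots,H_n$ with isomorphic profinite completions such that $H_i$ has a unique reduced cyclic JSJ tree $T_i$, and $T_i/H_i\cong\Gamma_i$.
\end{theorem}

The proofs start from the observation that the completion of the fundamental group of a graph of groups depends only on the closures of the edge groups. So we look for subgroups $\Z^k$ with procyclic closure. Non-cyclic subgroups with procyclic closure are familiar, for instance $\Z[1/2]$ in the Baumslag--Solitar group $BS(1,2)$. We need much more: the subgroup has to be finitely generated and separable, and its rank has to vary while the completion of the ambient group stays the same.

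\medskip
The paper is organized as follows.

\smallskip
Section 2 collects what we use about trees, profinite completions and graphs of groups.

In Section 3 we solve the corresponding problem for rings. The basic examples are deformations of the rings of Leavitt \cite{Lea} and Cohn \cite{Cohn}. To compare completions we apply the lemma of Gasch\"utz, as Piwek \cite{Piw} does for semidirect products with a free group. We also use a fibre product of rings, in the spirit of the fibre products of groups of Platonov and Tavgen' \cite{PT}.

In Section 4 we pass from rings to groups. Finite presentability is obtained by conjugating a few commutation relations, a method that goes back to Baumslag \cite{Bau} (see also \cite{Cor, KM}). The outcome is the following theorem, from which the results above are deduced.

\begin{theorem}\label{vertexint} For every $k\geq1$ there exist a finitely presented, torsion-free, residually finite group $A_k$, a separable subgroup $C_k\cong\Z^k$ and an element $c_k\in C_k$ such that
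\begin{enumerate}[(1)]
\item $A_k$ has a normal abelian subgroup of infinite rank;
\item $\langle c_k\rangle$ is dense in $C_k$ for the profinite topology of $A_k$;
\item there is an isomorphism $\wh A_k\longrightarrow\wh A_1$ sending $c_k$ to $c_1$;
\item $A_1\leq A_2$, $c_1=c_2$, and the inclusion induces an isomorphism $\wh A_1\longrightarrow\wh A_2$;
\item $C_1=\langle c_1\rangle$, and $A_1$ induces the full profinite topology on $C_1$.
\end{enumerate}
\end{theorem}

Section 5 contains the proof of Theorem \ref{mainint}.

Section 6 is devoted to JSJ decompositions. We prove Theorem \ref{jsjint} in a more general form, which covers splittings over free abelian groups of any bounded rank.

In Section 7 we prove Theorem \ref{pairint} and show that the roles of the two groups cannot be reversed: a splitting over an abelian subgroup always passes to the smaller group of a Grothendieck pair.

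\bigskip
{\bf Conventions.} Rings are associative with $1$, ring homomorphisms preserve $1$, ideals are two-sided, and tensor products are taken over $\Z$. The group of units of $R$ is $R^\times$. Homomorphisms of profinite groups and rings are continuous. Groups act on simplicial trees without inversions. We write $\Z_p$ for the ring of $p$-adic integers and $\amalg$ for the free profinite product.

\section{Preliminaries}

The references for this section are \cite{Serre, GL} for trees and \cite{RZ} for profinite groups.

\subsection{$G$-trees}

A group $G$ {\it splits over} $D$ if it is a non-trivial amalgamated free product or an HNN-extension with edge group $D$. A subgroup of $G$ is {\it elliptic} in a $G$-tree if it fixes a vertex. Let $\E$ be a family of subgroups of $G$ closed under conjugation and taking subgroups. An {\it $\E$-tree} is a minimal $G$-tree with edge stabilizers in $\E$.

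\begin{definition}[\cite{GL}] An $\E$-tree is {\it universally elliptic} if its edge stabilizers are elliptic in every $\E$-tree. It is a {\it JSJ tree} over $\E$ if, in addition, its vertex stabilizers are elliptic in every universally elliptic $\E$-tree. If $\E$ is the family of cyclic subgroups, we speak of a {\it cyclic JSJ tree}.
\end{definition}

Any two JSJ trees over $\E$ have the same elliptic subgroups. An $\E$-tree whose vertex stabilizers are elliptic in every $\E$-tree is clearly a JSJ tree.

A minimal $G$-tree is {\it reduced} if, whenever $G_e=G_v$ for an endpoint $v$ of an edge $e$, the two endpoints of $e$ lie in one orbit. It is {\it strongly slide-free} if any two edges $e,f$ at a vertex $v$ with $G_e\leq G_f$ lie in one $G_v$-orbit.

\begin{theorem}[Forester \cite{For}, see also \cite{Gui}]\label{forester} Let $T$, $T'$ be minimal $G$-trees with the same elliptic subgroups, where $G$ is finitely generated. If $T$ is reduced and strongly slide-free and $T'$ is reduced, then $T$ and $T'$ are equivariantly isomorphic.
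\end{theorem}

\subsection{Profinite completions}\label{completions}

A subgroup of a group is {\it separable} if it is closed in the profinite topology. For a ring $R$, the ideals of finite index define the profinite topology and the completion $\wh R$. An additive subgroup of $R$ is {\it separable} if it is closed in this topology, and $R$ is {\it residually finite} if $0$ is separable. A group homomorphism $\varphi:L\longrightarrow R^\times$ induces $\wh\varphi:\wh L\longrightarrow\wh R^\times$.

Completion commutes with finite direct products and with forming matrix rings. The completion of $\Z L$ is $\wh\Z[[\wh L]]$. A homomorphism from $B\otimes B'$ to a finite ring factors through $B/I\otimes B'/I'$ for some ideals $I$, $I'$ of finite index. Hence the completion of $B\otimes B'$ is the completed tensor product $\wh B\,\wh\otimes\,\wh{B'}$.

Tensor products of finitely presented rings are finitely presented. In particular $M_3(B)=M_3(\Z)\otimes B$ is finitely presented if $B$ is. The kernel of an epimorphism from a finitely generated ring onto a finitely presented ring is a finitely generated ideal.

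\begin{lemma}\label{gaschutz} Let $F$ be a free group of finite rank and $\psi,\psi':\wh F\longrightarrow Q$ epimorphisms onto a profinite group. Then $\psi=\psi'\alpha$ for some $\alpha\in Aut(\wh F)$.
\end{lemma}

\begin{proof} Let $f_1,\ldots,f_n$ be a basis of $F$. By the lemma of Gasch\"utz \cite[Proposition 2.5.4]{RZ} the generators $\psi(f_i)$ of $Q$ lift through $\psi'$ to generators $f_i'$ of $\wh F$. The endomorphism $\alpha:f_i\mapsto f_i'$ is surjective, and so is an automorphism by \cite[Proposition 2.5.2]{RZ}.
\end{proof}

\subsection{Graphs of groups}\label{graphs}

A graph $\Gamma$ has a set $V(\Gamma)$ of vertices and a set $E(\Gamma)$ of oriented edges. An edge $e$ goes from $d_0(e)$ to $d_1(e)$, and $\bar e\neq e$ is its opposite. A finite graph of groups with fundamental group $G$ is {\it efficient} if $G$ is residually finite, the vertex and edge groups are separable in $G$, and $G$ induces the full profinite topology on each of them.

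All our graphs of groups have the following form. Let $\Gamma$ be a finite connected graph and $B$ a finitely generated residually finite group with an automorphism $\sigma$ such that $\sigma^2=1$. For each $e\in E(\Gamma)$ let $C_e$ be a separable subgroup of $B$ and $c_e\in C_e$. Assume that $\langle c_e\rangle$ is dense in $C_e$ for the profinite topology of $B$, that $\sigma(C_e)=C_{\bar e}$ and that $\sigma(c_e)=c_{\bar e}$.

Put a copy $B_v=\{b_v\mid b\in B\}$ of $B$ at each vertex $v$. Choose a maximal subtree of $\Gamma$ and symbols $t_e$ with $t_{\bar e}=t_e^{-1}$, and with $t_e=1$ on the subtree. The fundamental group is
\begin{equation}\label{presentation}
G=\langle B_v,\ t_e\mid t_e\,\sigma(c)_{d_1(e)}\,t_e^{-1}=c_{d_0(e)}\ \text{ for } e\in E(\Gamma),\ c\in C_e\rangle.
\end{equation}

\begin{lemma}\label{graph lemma} The group $G$ is residually finite, and $\wh G$ has the profinite presentation
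$$\wh G=\langle \wh B_v,\ t_e\mid t_e\,(c_{\bar e})_{d_1(e)}\,t_e^{-1}=(c_e)_{d_0(e)}\ \text{ for } e\in E(\Gamma)\rangle.$$
In particular $\wh G$ depends only on $\Gamma$, the group $\wh B$ and the elements $c_e\in\wh B$.
\end{lemma}

\begin{proof} A non-trivial element of $G$ is represented by a reduced closed path $b_0e_1b_1\cdots e_nb_n$. Here either $n=0$ and $b_0\neq1$, or $n\geq1$ and $b_i\notin C_{\bar e_i}$ whenever $e_{i+1}=\bar e_i$. Since $1$ and the $C_e$ are separable, these finitely many conditions persist modulo some normal subgroup $N$ of finite index in $B$. Replacing $N$ by $N\cap\sigma(N)$, we may assume that it is $\sigma$-invariant. Then the element survives in the fundamental group of the graph of finite groups with vertex groups $B/N$ and edge groups $C_eN/N$. That group is virtually free and hence residually finite.

Now let $f_v:B\longrightarrow Q$ be homomorphisms to a finite group, and let $q_e\in Q$. The maps $b\mapsto q_ef_{d_1(e)}(\sigma(b))q_e^{-1}$ and $b\mapsto f_{d_0(e)}(b)$ are continuous on $B$. So they agree on $C_e$ if and only if they agree on $c_e$. Therefore \eqref{presentation} and the stated profinite presentation have the same homomorphisms to finite groups.
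\end{proof}

\section{Rings with isomorphic completions}

We fix an odd prime $p$ for the rest of the paper.

\subsection{The $p$-part}

\begin{lemma}\label{orders} For every $k\geq1$ there is $\pi_k\in p\Z_p^\times$ such that the subring $O_k=\Z[\pi_k]$ of $\Z_p$ is free abelian of rank $k$, and the inclusion induces isomorphisms $O_k/\pi_k^nO_k\cong\Z/p^n$ for all $n$.
\end{lemma}

\begin{proof} Take $\pi_1=p$. For $k\geq2$ let $f=t^k+t-p$. Every complex root of $f$ has absolute value greater than $1$, because $|z^k+z|\leq2<p$ for $|z|\leq1$. So every non-constant monic factor of $f$ in $\Z[t]$ has constant term of absolute value greater than $1$. As $p$ is prime, $f$ is irreducible.

By Hensel's lemma $f$ has a root $\pi_k\in p\Z_p$, and $\pi_k(1+\pi_k^{k-1})=p$ shows that $\pi_k\in p\Z_p^\times$. We have $O_k\cong\Z[t]/(f)$ and $O_k/\pi_kO_k\cong\F_p$. Since $O_k$ is a domain, $O_k/\pi_k^nO_k$ has order $p^n$. It maps onto $\Z_p/p^n\Z_p$, so this map is an isomorphism.
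\end{proof}

\begin{definition} For a commutative ring $K$ and $c\in K$ let
$$S(K,c)=K\langle x_1,x_2,y_1,y_2\mid y_ix_j=\delta_{ij}c,\ \ i,j=1,2\rangle,$$
where $\delta_{ij}$ is the Kronecker symbol. Put $S_k=S(O_k,\pi_k)$.
\end{definition}

The words $y_ix_j$ have no overlaps. So by the diamond lemma \cite{Ber}, $S(K,c)$ is a free $K$-module on the words $uv$, where $u$ is a word in $x_1,x_2$ and $v$ is a word in $y_1,y_2$.

\begin{lemma}\label{nilpotent} Every homomorphism from $S(K,c)$ to a finite ring sends $c$ to a nilpotent element.
\end{lemma}

\begin{proof} Let $Q$ be the image. Some power $\epsilon=c^n$ with $n\geq1$ is a central idempotent of $Q$, and the image of $c$ in the finite ring $\epsilon Q$ is invertible. In this ring $y_1x_1=c$ shows that $y_1$ has a right inverse, so $y_1$ is invertible. Then $y_1x_2=0$ gives $x_2=0$, and so $c=y_2x_2=0$. Hence $\epsilon Q=0$, that is, $c^n=0$ in $Q$.
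\end{proof}

\begin{proposition}\label{Sk} \begin{enumerate}[(1)]
\item $S_k$ is a finitely presented ring generated by $x_1,x_2,y_1,y_2$. Its additive group is free abelian of infinite rank.
\item $0$ and $O_k$ are separable in $S_k$.
\item If $S_k\longrightarrow Q$ is a homomorphism to a finite ring, then the characteristic of $Q$ is a power of $p$, and $O_k$ and $\Z$ have the same image in $Q$. Every power of $p$ occurs as such a characteristic.
\item There is an isomorphism $\theta_k:\wh S_k\longrightarrow\wh S_1$.
\end{enumerate}
\end{proposition}

\begin{proof} Write $O=O_k$ and $\pi=\pi_k$. Assertion (1) holds because $O$ is a finitely presented ring generated by $\pi=y_1x_1$.

\smallskip
(2) Give the element $\pi^juv$ the weight $2j+|u|+|v|$. The product of two such elements is either $0$ or an element of the same form whose weight is the sum of the weights. Hence the $O$-span $I_n$ of the elements of weight at least $2n$ is an ideal. Explicitly,
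$$I_n=\bigoplus_{u,v}\pi^{j(u,v)}O\,uv,\qquad j(u,v)=\max\{0,\ n-\lfloor(|u|+|v|)/2\rfloor\}.$$
So $I_n$ has finite index. Since $\bigcap_j\pi^jO=0$, we get $\bigcap_nI_n=0$ and $\bigcap_n(O+I_n)=O$.

\smallskip
(3) By Lemma \ref{nilpotent} the homomorphism kills some $\pi^n$. So its restriction to $O$ factors through $O/\pi^nO=\Z/p^n$. The ring $S_k/I_n$ has characteristic $p^n$.

\smallskip
(4) By Lemma \ref{nilpotent}, $\wh S_k$ is the inverse limit of the completions of the rings
$$S_k/\pi^nS_k=S(\Z/p^n,\pi).$$
Write $\pi=\eta p$ with $\eta\in\Z_p^\times$. The assignment $x_i\mapsto x_i$, $y_i\mapsto\eta y_i$ defines isomorphisms $S(\Z/p^n,\pi)\longrightarrow S(\Z/p^n,p)$. They are compatible as $n$ varies, and $\theta_k$ is the limit of their completions.
\end{proof}

\subsection{The part prime to $p$}

Let $S'$ be the ring with eight generators $x_i,y_i,z_{ij}$, where $i,j=1,2$, and the four relations
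$$y_ix_j=\delta_{ij}+pz_{ij}.$$

\begin{proposition}\label{Sprime} \begin{enumerate}[(1)]
\item The additive group of $S'$ is free abelian on a basis containing $1$.
\item $0$ and $\Z$ are separable in $S'$.
\item The characteristics of the finite rings admitting a homomorphism from $S'$ are exactly the positive integers prime to $p$.
\end{enumerate}
\end{proposition}

\begin{proof} (1) By the diamond lemma the words in the generators with no subword $y_ix_j$ form a basis.

\smallskip
(2) If $m$ is prime to $p$, the $z_{ij}$ can be eliminated modulo $m$. So $S'/mS'$ is the free algebra $(\Z/m)\langle x_1,x_2,y_1,y_2\rangle$. Let $D$ be $0$ or $\Z$, and let $s\in S'\setminus D$. By (1) there is a prime $q\neq p$ with $s\notin D+qS'$. Thus the image of $s$ in the free algebra over $\F_q$ is non-zero, respectively non-scalar. It remains so in the finite quotient obtained by killing all monomials of sufficiently large degree.

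\smallskip
(3) For $m$ prime to $p$ the free algebra $S'/mS'$ maps onto $\Z/m$. Conversely, if $S'$ maps to a finite ring $Q$, then $S(\Z,1)$ maps to $Q/pQ$. By Lemma \ref{nilpotent}, $Q/pQ=0$, so $p$ is invertible in $Q$.
\end{proof}

\subsection{Admissible rings}

To pass to groups we need rings spanned by units.

\begin{definition}\label{admissible} Let $L$ be a group. An {\it admissible $L$-ring} is a ring $R$ with a homomorphism $\varphi:L\longrightarrow R^\times$ and a decomposition $R=R^{(1)}\times\cdots\times R^{(n)}$ such that each ring $R^{(j)}$ is finitely presented, residually finite, additively torsion-free and spanned by the image of $L$.

Two admissible $L$-rings $(R,\varphi)$ and $(R',\varphi')$ are {\it equivalent} if there are an isomorphism $\theta:\wh R\longrightarrow\wh{R'}$ and $\alpha\in Aut(\wh L)$ with $\theta\wh\varphi=\wh{\varphi'}\alpha$.
\end{definition}

Let $B$ be a ring with a finite generating set $\Sigma$ containing $1$. Write $e_{ab}$ for the matrix units of $M_3(B)$, and put $E_{ab}(s)=1+se_{ab}$ for $a\neq b$. For distinct $a,b,c$ one has
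$$E_{ab}(s)E_{ab}(s')=E_{ab}(s+s'),\qquad [E_{ab}(s),E_{bc}(s')]=E_{ac}(ss').$$
So the matrices $E_{ab}(s)$ with $s\in\Sigma$ generate the same group as all the $E_{ab}(s)$ with $s\in B$. This group spans $M_3(B)$, since its span is a subring containing $se_{ab}$ and $se_{ab}e_{ba}=se_{aa}$.

Take $B=S_k$ and $\Sigma=\{1,x_1,x_2,y_1,y_2\}$. Sending a basis to the matrices $E_{ab}(s)$, $s\in\Sigma$, we get homomorphisms
$$\psi_k:F\longrightarrow M_3(S_k)^\times$$
from one and the same free group $F$ of rank $30$. In the same way we get $\psi':F'\longrightarrow M_3(S')^\times$, with $F'$ free of rank $54$. We extend $\theta_k$ to matrices entrywise.

\begin{lemma}\label{twist} For every $k$ there is $\alpha_k\in Aut(\wh F)$ with $\theta_k\wh\psi_k=\wh\psi_1\alpha_k$.
\end{lemma}

\begin{proof} Since $S_k$ is dense in $\wh S_k$, the image of $\wh\psi_k$ is the closed subgroup generated by all $E_{ab}(s)$ with $s\in\wh S_k$. So $\theta_k\wh\psi_k$ and $\wh\psi_1$ have the same image, and Lemma \ref{gaschutz} applies.
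\end{proof}

From now on $L=F\times F'$, so that $\Z L=\Z F\otimes\Z F'$. Through $\psi_k$ and $\psi'$ the rings
$$X_k=M_3(S_k)\otimes\Z F',\qquad Y=\Z F\otimes M_3(S')$$
are quotients of $\Z L$. We regard $O_k\subset X_k$ and $\Z\subset Y$ as rings of scalar matrices. Define
$$R_{k}=X_{k-1}\times Y,\qquad D_{k}=O_{k-1}\times\Z\qquad\text{for } k\geq2.$$
Let $R_1$ be the image of $\Z L$ in $R_2=X_1\times Y$, and let $D_1=\Z\cdot1\subset R_1$. Then $D_k\cong\Z^k$ as an additive group for every $k\geq1$.

\begin{theorem}\label{rings} \begin{enumerate}[(1)]
\item Every $R_k$ is an admissible $L$-ring of infinite additive rank.
\item $D_k$ is separable in $R_k$, and $\Z\cdot1$ is dense in $D_k$.
\item The inclusion $R_1\subset R_2$ induces an isomorphism $\wh R_1\longrightarrow\wh R_2$.
\item All the $R_k$ are equivalent.
\item Every positive integer is the characteristic of a finite quotient of $R_1$.
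\end{enumerate}
\end{theorem}

\begin{proof} (1) The rings $X_k$ and $Y$ are finitely presented and additively free of infinite rank. By Proposition \ref{Sk}(2), applied to the entries of a matrix and the differences of its diagonal entries, $0$ and $O_k$ are separable in $M_3(S_k)$. Now $X_k$ is the group ring of $F'$ over $M_3(S_k)$, and every finite subset of $F'$ embeds in a finite quotient of $F'$. Hence $0$ and $O_k$ are separable in $X_k$. Similarly $0$ and $\Z$ are separable in $Y$. In particular $R_k$ is admissible for $k\geq2$.

Let $K$ and $K'$ be the kernels of $\Z F\longrightarrow M_3(S_1)$ and $\Z F'\longrightarrow M_3(S')$. They are finitely generated ideals. They are also additive direct summands, because the quotients are free abelian. The kernels of $\Z L\longrightarrow X_1$ and $\Z L\longrightarrow Y$ are $J=K\otimes\Z F'$ and $J'=\Z F\otimes K'$, and therefore
\begin{equation}\label{intersection}
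J\cap J'=K\otimes K'=JJ'=J'J.
\end{equation}
This ideal is generated by the elements $u\otimes u'$, where $u$ and $u'$ run over finite generating sets of the ideals $K$ and $K'$. So $R_1=\Z L/(J\cap J')$ is finitely presented. It is residually finite and torsion-free as a subring of $R_2$, and it has infinite rank because it maps onto $X_1$. Thus it is admissible, with a single factor.

\smallskip
(2) For $k\geq2$ separability was shown above. A finite quotient of $R_k$ is the product of a finite quotient of $X_{k-1}$ and a finite quotient of $Y$. By Propositions \ref{Sk}(3) and \ref{Sprime}(3), the image of $D_k$ in it is the product of two cyclic groups of coprime orders, generated by the two identity elements. So this image is generated by $1$.

For $k=1$ it suffices to show that $R_1\cap D_2=D_1$. Suppose that $(m,n)\in\Z\times\Z$ lies in $R_1$. Then $m-n\in J+J'$. But $\Z L/(J+J')=M_3(S_1)\otimes M_3(S')$ is a non-zero torsion-free ring, so $m=n$.

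\smallskip
(3) Let $Q$ be a finite quotient ring of $\Z L$, and denote images in $Q$ by a bar. The ring $Q/(\overline J+\overline{J'})$ admits homomorphisms from both $S_1$ and $S'$. Its characteristic is thus a power of $p$ and prime to $p$, so it is zero. Hence $\overline J$ and $\overline{J'}$ are comaximal, and by \eqref{intersection}
$$\overline J\cap\overline{J'}=\overline J\;\overline{J'}+\overline{J'}\;\overline J=\overline{J\cap J'}.$$
The Chinese remainder theorem gives $Q/\overline{J\cap J'}\cong Q/\overline J\times Q/\overline{J'}$. Passing to the inverse limit over all $Q$ we obtain $\wh R_1\cong\wh X_1\times\wh Y$.

\smallskip
(4) By (3), $R_1$ and $R_2$ are equivalent, with $\alpha=1$. The automorphism $\alpha_k$ of Lemma \ref{twist} extends to $\wh\Z[[\wh F]]$. By Subsection \ref{completions} we have an isomorphism
$$(\theta_k\,\wh\otimes\,1)\times(\alpha_k\,\wh\otimes\,1):\ \wh X_k\times\wh Y\longrightarrow\wh X_1\times\wh Y.$$
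It sends the image of $(g,g')\in\wh L$ to the image of $(\alpha_k(g),g')$. So $R_{k+1}$ is equivalent to $R_2$.

\smallskip
(5) The augmentation maps give $X_1\longrightarrow M_3(S_1)$ and $Y\longrightarrow M_3(S')$. By Propositions \ref{Sk}(3) and \ref{Sprime}(3), $R_2$ has finite quotients of every positive characteristic. The image of $R_1$ in such a quotient has the same characteristic.
\end{proof}

\section{Vertex groups}

Put
$$\Lambda=\big((L\times L)*\langle\tau\rangle\big)\times L,$$
where $\langle\tau\rangle$ is infinite cyclic. Let $\lambda_1,\lambda_2,\rho:L\longrightarrow\Lambda$ be the inclusions of the three copies of $L$, in this order. The group $\Lambda$ is built from free groups of finite rank by direct and free products. So it is finitely presented, torsion-free and residually finite.

\begin{definition} Let $(R,\varphi)$ be an admissible $L$-ring. Omitting $\varphi$ from the notation, let $\Lambda$ act on the additive group $R\oplus R$ by
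\begin{equation}\label{action}
\begin{aligned}
\lambda_1(g)(r,s)&=(gr,s), &\qquad \lambda_2(g)(r,s)&=(r,gs),\\
\rho(g)(r,s)&=(rg^{-1},sg^{-1}), &\qquad \tau(r,s)&=(s,r+s).
\end{aligned}
\end{equation}
We put $A(R)=(R\oplus R)\rtimes\Lambda$.
\end{definition}

\subsection{Finite presentation}

\begin{proposition}\label{fp} The group $A(R)$ is finitely presented and torsion-free.
\end{proposition}

\begin{proof} It is torsion-free because $R$ and $\Lambda$ are.

Suppose first that all $n$ factors $R^{(j)}$ are equal to $\Z L$. Let $\widetilde A$ be the group obtained from $\Lambda$ by adding generators $a_j,b_j$ for $1\leq j\leq n$ and the relations
$$[a_j,\lambda_2(g)]=[a_j,\lambda_1(g)\rho(g)]=[b_j,\lambda_1(g)]=[b_j,\lambda_2(g)\rho(g)]=1,$$
$$[a_i,b_j]=1,\qquad \tau a_j\tau^{-1}=b_j,\qquad \tau b_j\tau^{-1}=a_jb_j.$$
Here $1\leq i,j\leq n$, and $g$ runs over a finite generating set of $L$. The relations in the first line then hold for all $g\in L$, because $g\mapsto\lambda_i(g)\rho(g)$ is a homomorphism. Let $1_j$ be the identity element of $R^{(j)}$. Sending $a_j$ to $(1_j,0)$ and $b_j$ to $(0,1_j)$ defines a homomorphism $\widetilde A\longrightarrow A(R)$. We claim that it is an isomorphism.

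For $g\in L$ put
$$a_j(g)=\lambda_1(g)a_j\lambda_1(g)^{-1}=\rho(g)^{-1}a_j\rho(g),$$
$$b_j(g)=\lambda_2(g)b_j\lambda_2(g)^{-1}=\rho(g)^{-1}b_j\rho(g).$$
Conjugation acts on these elements as follows:
$$\begin{array}{c|cccc}
 &\lambda_1(h)&\lambda_2(h)&\rho(h)&\tau\\ \hline
a_j(g)&a_j(hg)&a_j(g)&a_j(gh^{-1})&b_j(g)\\
b_j(g)&b_j(g)&b_j(hg)&b_j(gh^{-1})&a_j(g)b_j(g)
\end{array}$$
So they generate a normal subgroup $W$, and $\widetilde A/W=\Lambda$.

Conjugating $[a_i,b_j]=1$ by $\lambda_1(g)\lambda_2(h)$, we see that $a_i(g)$ commutes with $b_j(h)$ for all $i,j,g,h$. Conjugating by $\tau$, we see that $b_i(g)$ commutes with $a_j(h)b_j(h)$, and hence with $b_j(h)$. Conjugating this by $\tau^{-1}$, we see that $a_i(g)$ commutes with $a_j(h)$. Thus $W$ is abelian. Its generators $a_j(g),b_j(g)$ are mapped bijectively onto a basis of the free abelian group $R\oplus R$. So $W$ is mapped isomorphically onto $R\oplus R$, which proves the claim.

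In general $R^{(j)}=\Z L/K_j$ with $K_j$ a finitely generated ideal, and $A(R)$ is the quotient of $\widetilde A$ by $\bigoplus_j(K_j\oplus K_j)$. By \eqref{action} this subgroup is the normal closure of the elements $(u,0)$, where $u$ runs over finite generating sets of the ideals $K_j$. Hence $A(R)$ is finitely presented.
\end{proof}

\subsection{Completions}

\begin{proposition}\label{completion} \begin{enumerate}[(1)]
\item $\wh{A(R)}=(\wh R\oplus\wh R)\rtimes\wh\Lambda$. In particular $A(R)$ is residually finite, and $D\oplus0$ is separable in $A(R)$ whenever $D$ is separable in $R$.
\item An equivalence $(\theta,\alpha)$ between $R$ and $R'$ gives an isomorphism $\wh{A(R)}\longrightarrow\wh{A(R')}$ that restricts to $\theta\oplus\theta$ on $\wh R\oplus\wh R$.
\end{enumerate}
\end{proposition}

\begin{proof} (1) Let $I$ be an ideal of finite index in $R$, and let $\Lambda_0$ be a normal subgroup of finite index in $\Lambda$ acting trivially on $R/I\oplus R/I$. Then $(I\oplus I)\rtimes\Lambda_0$ is normal of finite index in $A(R)$. It suffices to show that every normal subgroup $N$ of finite index $m$ contains a subgroup of this form. For this it is enough to find $I$ with $I\oplus I\leq N$.

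The subgroup $L_0=\{g\in L\mid\lambda_1(g),\lambda_2(g)\in N\}$ is normal of finite index in $L$. Put
$$I=mR+\sum_{g\in L_0}(g-1)R.$$
This right ideal is the product of its projections to the $R^{(j)}$. Each projection is the image of the kernel of $\Z L\longrightarrow(\Z/m)[L/L_0]$, so $I$ is an ideal of finite index. For $g\in L_0$ the element $((g-1)r,0)$ is a commutator of $\lambda_1(g)$ and $(r,0)$, and so lies in $N$. The same holds in the second coordinate, and $N$ contains all $m$-th powers. Hence $I\oplus I\leq N$.

\smallskip
(2) We have $\wh\Lambda=((\wh L\times\wh L)\amalg\wh{\langle\tau\rangle})\times\wh L$, and by continuity \eqref{action} holds for all $g\in\wh L$ and $r,s\in\wh R$. Let $\beta$ be the automorphism of $\wh\Lambda$ that fixes $\tau$ and acts as $\alpha$ on the three copies of $\wh L$. Since $\theta\wh\varphi=\wh{\varphi'}\alpha$, the identity
$$(\theta\oplus\theta)(\gamma w)=\beta(\gamma)\,(\theta\oplus\theta)(w),\qquad w\in\wh R\oplus\wh R,$$
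holds for $\gamma=\tau$ and for $\gamma$ in each copy of $\wh L$. Hence it holds for all $\gamma\in\wh\Lambda$, and $(\theta\oplus\theta,\beta)$ is the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vertexint}] Put $A_k=A(R_k)$, $C_k=D_k\oplus0$ and $c_k=(1,0)$. By Theorem \ref{rings}(1),(2) and Propositions \ref{fp} and \ref{completion}(1), the group $A_k$ is finitely presented, torsion-free and residually finite, and $C_k\cong\Z^k$ is separable. The subgroup $R_k\oplus R_k$ gives (1). In view of Proposition \ref{completion}(1), assertions (2), (4) and (5) follow from parts (2), (3) and (5) of Theorem \ref{rings} respectively. Finally, (3) follows from Theorem \ref{rings}(4) and Proposition \ref{completion}(2), because $\theta(1)=1$.
\end{proof}

\section{Splittings over free abelian groups}

We first restrict the possible actions on trees. In this section $k\geq1$ is fixed.

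\begin{lemma}\label{fixed vertex} Let $B$ be a group with a normal torsion-free abelian subgroup $W$ of infinite rank. Suppose that $B$ acts on a tree and no edge stabilizer contains $\Z^k$. Then $B$ fixes a unique vertex.
\end{lemma}

\begin{proof} Choose $V\leq W$ with $V\cong\Z^{k+1}$. If $V$ contains a hyperbolic element, then $V$ acts on its axis by translations. The kernel of this action contains $\Z^k$ and fixes an edge, which is excluded. So all elements of $V$ are elliptic, and $V$ fixes a vertex $v$ because it is finitely generated \cite[I.6.5]{Serre}. This vertex is unique, since $V$ fixes no edge. As $W$ centralizes $V$, it fixes $v$, and it fixes no other vertex. As $B$ normalizes $W$, the same holds for $B$.
\end{proof}

\begin{proposition}\label{rigid} Let $G$ be the fundamental group of a graph of groups in which every vertex group has a normal torsion-free abelian subgroup of infinite rank and every edge group contains $\Z^k$. Suppose that a finite index subgroup $U$ of $G$ acts on a tree $T$ and no edge stabilizer contains $\Z^k$. Then $U$ fixes a vertex of $T$.
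\end{proposition}

\begin{proof} Let $T_0$ be the Bass--Serre tree of the graph of groups. For a vertex $v$ of $T_0$ the stabilizer $U_v$ has finite index in $G_v$. So by Lemma \ref{fixed vertex} it fixes a unique vertex $f(v)$ of $T$. By uniqueness, $f$ is $U$-equivariant.

If $v$ and $w$ are adjacent, then $U_v\cap U_w$ contains $\Z^k$ and fixes the segment $[f(v),f(w)]$. Hence $f(v)=f(w)$. Thus $f$ is constant, and its value is fixed by $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainint}] Let
$$G_k=A_k*_{C_k}A_k$$
be the double of $A_k$ along $C_k$. It is finitely presented and torsion-free, and (1) holds. It has the form \eqref{presentation}, with $\Gamma$ a segment, $B=A_k$ and $\sigma=1$. By Lemma \ref{graph lemma} it is residually finite, and $\wh G_k$ depends only on the pair $(\wh A_k,c_k)$. So $\wh G_k\cong\wh G_1$ by Theorem \ref{vertexint}(3).

Assertion (2) is Proposition \ref{rigid} applied to the Bass--Serre tree of the splitting over $D$. In particular the infinite group $G_k$ does not split over a finite subgroup, so it is one-ended by Stallings' theorem.
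\end{proof}

Corollary \ref{corint} follows by taking $G=G_1$ and $H=G_2$.

\begin{remark} The groups $G_k$ are pairwise non-commensurable. Indeed, a finite index subgroup of $G_k$ acts on the Bass--Serre tree without a fixed vertex and with edge stabilizers isomorphic to $\Z^k$. By Proposition \ref{rigid} this is impossible for a finite index subgroup of $G_l$ with $l>k$.
\end{remark}

\section{JSJ splittings}

Let $\Gamma$ be a finite connected graph with at least one edge. A {\it labelling} of $\Gamma$ is a function $\kappa$ from $E(\Gamma)$ to the positive integers with $\kappa(\bar e)=\kappa(e)$. For $m\geq1$ let $\Gamma(\kappa,m)$ be the graph obtained from $\Gamma$ by collapsing to a point every edge with label greater than $m$. Denote by $\E_m$ the family of free abelian subgroups of rank at most $m$.

\begin{theorem}\label{jsj} To every labelling $\kappa$ of $\Gamma$ one can associate a finitely presented, torsion-free, one-ended, residually finite group $G_\kappa$ such that
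\begin{enumerate}[(1)]
\item up to isomorphism, $\wh G_\kappa$ does not depend on $\kappa$;
\item for every $m\geq1$ the group $G_\kappa$ has a unique reduced JSJ tree over $\E_m$, up to equivariant isomorphism, and its quotient graph is $\Gamma(\kappa,m)$.
\end{enumerate}
\end{theorem}

\begin{proof} Put $B=\prod_{e\in E(\Gamma)}A_{\kappa(e)}$. Let $C_e$ and $c_e$ be the copies of $C_{\kappa(e)}$ and $c_{\kappa(e)}$ in the factor indexed by $e$. Let $\sigma$ interchange the factors indexed by $e$ and $\bar e$, for all $e$. Define $G_\kappa$ by \eqref{presentation}. It is finitely presented and torsion-free. It is residually finite by Lemma \ref{graph lemma}, and one-ended by Proposition \ref{rigid} with $k=1$ and Stallings' theorem.

\smallskip
(1) By Theorem \ref{vertexint}(3), the group $\wh B$ together with the elements $c_e$ does not depend on $\kappa$. Now apply Lemma \ref{graph lemma}.

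\smallskip
(2) Let $T$ be obtained from the Bass--Serre tree of $G_\kappa$ by collapsing the edges with label greater than $m$. Its quotient graph is $\Gamma(\kappa,m)$, and its edge stabilizers lie in $\E_m$. Consider the subgraph of $\Gamma$ formed by all the vertices and the edges with label greater than $m$. The vertex stabilizers of $T$ are the conjugates of the fundamental groups $G_\Delta$ of the graphs of groups over the connected components $\Delta$ of this subgraph. They are non-abelian, so every edge stabilizer is a proper subgroup of the adjacent vertex stabilizers. Hence $T$ is minimal and reduced.

By Proposition \ref{rigid} with $k=m+1$, every $G_\Delta$ is elliptic in every $\E_m$-tree. So $T$ is a JSJ tree over $\E_m$.

If $T$ is a point, uniqueness is clear. Otherwise, by Theorem \ref{forester}, it remains to check that $T$ is strongly slide-free. Let $v$ be the vertex with stabilizer $G_\Delta$. The $G_\Delta$-orbits of edges at $v$ correspond to the oriented edges $e$ of $\Gamma$ with $d_0(e)\in\Delta$ and $\kappa(e)\leq m$. The stabilizers of the edges in the orbit of $e$ are the $G_\Delta$-conjugates of $C_e\leq B_{d_0(e)}$. Define
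$$\mu:G_\Delta\longrightarrow\prod_{\kappa(e)\leq m}A_{\kappa(e)}$$
to be the projection on each vertex group and to be trivial on the stable letters. This is well defined, since the projection kills $C_f$ for every edge $f$ of $\Delta$. If $\kappa(e)\leq m$, then $\mu$ embeds every conjugate of $C_e$ in the factor indexed by $e$. So for two such edges $e$ and $e'$, a conjugate of $C_e$ can lie in a conjugate of $C_{e'}$ only if $e=e'$. This is the required condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jsjint}] Choose a vertex in each $\Gamma_i$. Let $\Gamma$ be the wedge of $\Gamma_1,\ldots,\Gamma_n$ at these vertices, with one further loop attached at the wedge point. Let $\kappa_i$ be $1$ on the edges of $\Gamma_i$ and $2$ on all other edges. Then $\Gamma(\kappa_i,1)\cong\Gamma_i$. Put $H_i=G_{\kappa_i}$. As $H_i$ is torsion-free, $\E_1$ is the family of all its cyclic subgroups, and Theorem \ref{jsj} gives the result.
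\end{proof}

\section{Grothendieck pairs}

\begin{proof}[Proof of Theorem \ref{pairint}] By Theorem \ref{vertexint}(4),(5) we have $A_1\leq A_2$ and $C_1\leq C_2$. This gives a homomorphism $G_1\longrightarrow G_2$. It identifies the presentations of $\wh G_1$ and $\wh G_2$ given by Lemma \ref{graph lemma}, so it induces an isomorphism of completions. It is injective because $G_1$ is residually finite.

Each vertex group of the double $G_1$ is a retract of $G_1$. So it is separable in $G_1$ and carries its full profinite topology. The edge group $C_1$ is separable in $A_1$, and $A_1$ induces the full profinite topology on it by Theorem \ref{vertexint}(5). Hence the splitting is efficient.
\end{proof}

In this pair the cyclic splitting is lost on passing to the larger group. The next proposition shows that it cannot be lost in the other direction. The corresponding statement for finite edge groups is due to Cotton-Barratt \cite{CB}.

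\begin{proposition} Let $G\leq H$ be finitely generated residually finite groups with $G$ dense in $\wh H$. If $H$ splits over an abelian subgroup $C$, then $G$ splits over a subgroup of a conjugate of $C$.
\end{proposition}

\begin{proof} It suffices to show that $G$ fixes no vertex of the Bass--Serre tree. Suppose that it does. If the splitting is an HNN-extension, then $G$ lies in the kernel of an epimorphism $H\longrightarrow\Z/2$, contrary to density. So $H=H_1*_CH_2$, and after conjugation we may assume that $G\leq H_1$.

Let $b\in H_2$ centralize $C$. There is an automorphism of $H$ that is the identity on $H_1$ and conjugation by $b$ on $H_2$. It fixes $G$ pointwise, so it induces the identity on $\wh H$. As $H$ is residually finite, it is the identity, and so $b$ is central in $H_2$.

Taking $b\in C$ shows that $C$ is central in $H_2$. Then every $b\in H_2$ centralizes $C$, so $H_2$ is abelian. Thus $H$ maps onto the non-trivial finitely generated abelian group $H_2/C$, with $H_1$ in the kernel. This again contradicts the density of $G$.
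\end{proof}

\begin{remark} Our groups contain free abelian subgroups of infinite rank, and for $k\geq2$ the cyclic subgroup $\langle c_k\rangle$ is not separable in $G_k$. So our results do not decide Question \ref{question} within the classes of hyperbolic or subgroup separable groups. Nor do they apply to free products, since a subgroup with trivial closure is trivial.
\end{remark}

All the groups constructed here do split over some abelian subgroup. We finish by asking whether this is forced.

\begin{question} Let $G$ and $H$ be finitely presented residually finite groups with $\wh G\cong\wh H$. If $G$ splits over $\Z$, must $H$ split over an abelian subgroup?
\end{question}

\end{document}
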